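# CDCL simulates resolution with linear overhead, and this is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overhead with which conflict-driven clause learning (CDCL) simulates resolution on $n$-variable formulas was known to lie between $\Omega(n/\log n)$ and $O(n^3)$. We show that it is $\Theta(n)$. A resolution refutation of length $L$ can be simulated by a CDCL run with 1UIP learning that makes $O(nL)$ decisions, propagations and resolution steps in total. Conversely, for every polynomially bounded $L\ge n$, there are formulas of size and resolution length $O(L)$ on which every asserting learning scheme needs $\Omega(nL)$ resolution steps.

## 1. Introduction

Let $F$ be a CNF formula with $n$ variables and a resolution refutation of length $L\ge1$.

### Previous results

Pipatsrisawat and Darwiche [PD] and Atserias, Fichte and Thurley [AFT] showed that CDCL with suitable decisions and restarts polynomially simulates resolution. The analysis in [PD] gives $O(n^4L)$ steps. Beyersdorff and Böhm [BB] improved this to $O(n^3L)$, and Beame and Sun [BS] recently obtained the same factor by a simpler argument. To our knowledge this is the best previous bound.

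Vinyals, Li, Fleming, Kolokolova and Ganesh [V+] asked for the optimal overhead. They introduced subsystems of resolution that contain the proofs produced by CDCL. In RML only merges may be reused, in RMA only clauses with a merge in their derivation, and in REL only 1-empowering clauses. They proved two main results.

* These systems simulate resolution in length $O(nL)$ [V+, Theorem 4.2 and Corollary 4.4]. Since the systems are relaxations of CDCL, this gives no upper bound for CDCL itself.
* Some formulas with $n$ variables have resolution length $O(n)$ but need length $\Omega(n^2/\log n)$ in RMA, and hence in CDCL [V+, Theorem 5.1, restated in terms of the number of variables].

### New results

The *cost* of a run is its total number of decisions, propagations and resolution steps. Section 2 defines the model.

**Theorem 1.** Some CDCL run with 1UIP learning refutes $F$ with at most $(2L+1)n$ decisions and propagations and at most $(L+1)n$ resolution steps.

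This strengthens the simulation theorem of [V+] from RML to the algorithm itself. The run chooses which unit clause to propagate next, as the model of [V+] allows. We also improve the cubic bound when this choice is not available.

**Theorem 2.** Fix any asserting learning scheme and any rule for choosing among unit clauses and among falsified clauses.

(a) With suitable decisions and restarts, CDCL refutes $F$ with at most $nL+1$ conflicts and cost $O(n^2L)$. This holds even if restarts are allowed only when propagation has finished without conflict.

(b) Suppose the learned clause always contains the negation of the last decision, as in the last-UIP and decision schemes. Then $L+1$ conflicts and cost $O(nL)$ suffice.

**Theorem 3.** Fix an integer $d\ge1$. For all sufficiently large $n$ and all $L$ with $n\le L\le n^d$, there is an explicit CNF formula such that:

* it has at most $n$ variables and $O(L)$ literal occurrences;
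* it has a resolution refutation of length $O(L)$;
* every CDCL refutation, under any asserting learning scheme, has $\Omega(nL)$ resolution steps, and so does every REL refutation.

The implied constants depend only on $d$.

Thus the worst-case overhead is $\Theta(n)$, both in cost and in proof length. For $L=n$, Theorem 3 removes the logarithmic loss from the separation between resolution and CDCL. For larger $L$, it rules out any simulation of length $O(L+\mathrm{poly}(n))$, which the earlier separation did not exclude.

Unlike the lower bound of [V+], Theorem 3 does not cover RMA (see Section 5), and its formulas have some clauses of width $\Theta(\sqrt n)$.

### Ideas taken from earlier work

Absorption and empowerment come from [AFT, PD]. The invariant of Section 3.1 is equivalent to the one used for RML in [V+]. Our lower bound borrows from [V+] the long chains of equalities, the chain of implications that uses them repeatedly, the random restriction, and the charging of a clause to the endpoints of an interval. The final count is a bottleneck argument in the style of Haken [H].

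## 2. Definitions

Clauses contain no complementary literals. We write $z^1=z$ and $z^0=\neg z$, and $\neg C$ for the set of negations of the literals of $C$. A resolution refutation is a sequence of *lines* ending in the empty clause $\bot$. Each line is an axiom or is *derived* by resolution from two specified earlier lines. The length is the number of derived lines.

### Unit propagation

An *assignment* is a consistent set of literals. A clause is *unit* under it if one literal is unassigned and all others are false. An assignment is *$\Delta$-stable* if no clause of $\Delta$ is falsified or unit under it.

Unit propagation from an assignment $\Gamma$ never leaves a stable assignment containing $\Gamma$. So there are two cases, whatever the order of propagation.

* Some $\Delta$-stable assignment contains $\Gamma$. Then propagation ends without conflict in the least such assignment, denoted $\mathrm{UP}_\Delta(\Gamma)$.
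* There is none. Then propagation falsifies a clause, and we say that $\Delta$ *refutes* $\Gamma$.

We say that $\Delta$ *forces* a literal $\ell$ from $\Gamma$ if every $\Delta$-stable assignment containing $\Gamma$ contains $\ell$. Refuting and forcing are preserved when clauses are added to $\Delta$.

A nonempty clause is *absorbed* by $\Delta$ if it is neither falsified nor unit under any $\Delta$-stable assignment. Equivalently, each of its literals is forced from the negations of the others. An absorbed clause is implied by $\Delta$. An implied clause that is not absorbed is *1-empowering*.

### CDCL

The solver keeps a database $\Delta$, initially $F$, and a trail of literals, initially empty. The *level* of a trail literal is the number of decisions up to and including it. The solver repeatedly applies the first applicable rule.

1. **Conflict.** Some clause is falsified. The solver resolves a falsified clause with reasons of trail literals, in reverse trail order. At level 0 it derives $\bot$ and stops. Otherwise it derives an *asserting* clause, meaning one with exactly one literal on the current level, and adds it to $\Delta$. It then either restarts or *backjumps*. Backjumping removes all levels above the highest level of the clause's other literals, taken to be 0 if there are none.
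2. **Propagation.** Some clause is unit. The solver appends the unassigned literal of one such clause, with that clause as its reason.
3. **Decision.** The solver appends an unassigned literal as a decision, or restarts.

A restart empties the trail. Each conflict takes at most $n$ resolution steps. The *1UIP* scheme always resolves on the most recently assigned variable of the current clause and stops at the first asserting clause.

## 3. The simulations

### 3.1 One forced literal per inference

We process the lines of the given refutation in order, with the following invariant:

> $\Delta$ refutes $\neg C$ for every processed line $C$.

This is automatic for axioms. Suppose $A\vee B$ is derived from $A\vee x$ and $B\vee\neg x$. It is enough to make $\Delta$ force $x$ from $\neg A$. Indeed, a stable assignment containing $\neg(A\vee B)$ would then contain $x$. It would therefore contain $\neg(B\vee\neg x)$, contrary to the invariant.

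Put $\Gamma=\neg A$ and $u=\neg x$. Each inference thus requires one instance of the following task.

> **Phase.** The trail is empty and $\Delta$ refutes $\Gamma\cup\{u\}$. Learn clauses until $\Delta$ forces $\neg u$ from $\Gamma$, and return to the empty trail.

As long as the goal of the phase is not met, $M=\mathrm{UP}_\Delta(\Gamma)$ exists and leaves $u$ unassigned.

After $L$ phases, $\Delta$ refutes the empty assignment. At most $n$ propagations and $n$ resolution steps then finish the run.

### 3.2 Proof of Theorem 2

A phase consists of rounds. In each round, decide in turn those literals of $\Gamma$ that are not yet true, propagating as required. This produces the trail $M$ without conflict. Then decide $u$. A conflict follows, and the learned clause is unit under $M$.

In case (b) its unassigned literal is $\neg u$. So the goal is met after one round, and we restart at once. This proves (b).

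In case (a), backjump. If the goal is still not met, the new closure $M'$ of $\Gamma$ exists and strictly contains $M$. Propagation stays inside $M'$ and reaches a stable trail, at which we restart. Every round begins with $|\Gamma|\le|M|\le n-1$, so there are at most $n-|\Gamma|$ rounds.

After the backjump of the last round, the trail has at most $|\Gamma|$ decisions. Let the solver continue without deciding until it stops or reaches a stable trail, and in the latter case restart. Each further learned clause lowers the level, so there are at most $|\Gamma|$ of them.

A phase therefore learns at most $n$ clauses, and each conflict accounts for cost $O(n)$. ∎

### 3.3 Proof of Theorem 1

By Section 3.1 it suffices to prove the following.

**Lemma 4.** With 1UIP learning, a phase can be completed with at most $2n$ decisions and propagations and at most $n$ resolution steps.

The idea is to decide the future UIP directly instead of $u$. We arrange that different conflicts use disjoint sets of variables on their last levels, and that each backjump removes only the last level.

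**Proof.** Assume the goal is not yet met. Write $\Gamma=\{\gamma_1,\dots,\gamma_c\}$ and $M_h=\mathrm{UP}_\Delta(\{\gamma_1,\dots,\gamma_h\})$, so that $M_0\subseteq\dots\subseteq M_c=M$.

The trail is *at stage $h$* if it lists $M_0,\ M_1\setminus M_0,\dots,M_h\setminus M_{h-1}$ in this order, where $M_0$ is level 0 and each nonempty difference is one level. We can pass from stage $h$ to stage $h+1$ by deciding $\gamma_{h+1}$, unless it is already true, and propagating. No conflict occurs, because the trail stays inside $M$.

*Certificates.* A *certificate* is a sequence $\ell_0=u,\ell_1,\dots,\ell_q$ of literals on distinct variables unassigned in $M$, for which there are clauses $R_1,\dots,R_{q+1}\in\Delta$ such that:

* for $1\le i\le q$, the clause $R_i$ is unit under $M\cup\{\ell_0,\dots,\ell_{i-1}\}$, with unassigned literal $\ell_i$;
* $R_{q+1}$ is falsified by $M\cup\{\ell_0,\dots,\ell_q\}$.

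A certificate exists because $\Delta$ refutes $\Gamma\cup\{u\}$. Call it *minimal* if no proper subsequence is a certificate. A minimal certificate has three properties.

1. Every $R_i$ has at least two literals unassigned in $M$. This holds because $M$ is stable and does not satisfy $R_i$. In particular $q\ge1$.
2. $M\cup\{\ell_0,\dots,\ell_{q-1}\}$ falsifies no clause of $\Delta$. Otherwise we could drop $\ell_q$.
3. Each $\neg\ell_i$ occurs in one of $R_{i+1},\dots,R_{q+1}$. For $i\ge1$ we could otherwise drop $\ell_i$. For $i=0$, apply property 1 to $R_1$.

Let $K_q=R_{q+1}$, and let $K_{i-1}$ be the resolvent of $K_i$ and $R_i$ on $\ell_i$. By downward induction, $K_i$ consists of the literals of $R_{i+1},\dots,R_{q+1}$ other than those on the variables of $\ell_{i+1},\dots,\ell_q$. It contains $\neg\ell_i$ by property 3, so all these resolvents exist.

Let $j$ be the largest index such that $\neg\ell_j$ is the only literal of $K_j$ unassigned in $M$. Index 0 qualifies, and $j<q$ by property 1. Put $K=K_j$. Let $b$ be the least index such that $M_b$ falsifies $K\setminus\{\neg\ell_j\}$.

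*One round.* Suppose we have a minimal certificate and the trail is at a stage at most $b$. For the first round, take any minimal certificate and propagate to stage 0.

Advance to stage $b$. Decide $\ell_j$, and propagate $\ell_{j+1},\dots,\ell_q$ with reasons $R_{j+1},\dots,R_q$.

These moves are legal. Every literal of $R_{j+1},\dots,R_{q+1}$ either lies on a variable of $\ell_j,\dots,\ell_q$ or belongs to $K\setminus\{\neg\ell_j\}$, which $M_b$ falsifies. So each reason is unit when it is used. By property 2, no conflict occurs before $\ell_q$ is assigned.

Now $R_{q+1}$ is falsified. By the choice of $j$, the 1UIP analysis passes through $K_q,K_{q-1},\dots,K_j$ and learns $K$. Put $\Delta'=\Delta\cup\{K\}$. If the goal is met, restart.

Otherwise $j\ge1$, since for $j=0$ the clause $K$ would force $\neg u$. Use primes for closures under $\Delta'$. The closure $M'$ exists, contains $M\cup\{\neg\ell_j\}$, and leaves $u$ unassigned. For $h<b$ the clause $K$ has two unassigned literals under $M_h$, so

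$$M'_h=M_h\qquad(h<b).\tag{1}$$

By the minimality of $b$, backjumping removes exactly $\ell_j,\dots,\ell_q$. Propagation then extends the trail to $M'_b$ without conflict. By (1), the trail is at stage $b$ with respect to $\Delta'$.

*The next certificate.* Let $i$ be least with $\neg\ell_i\in M'$, so $1\le i\le j$. Delete from $\ell_0,\dots,\ell_{i-1}$ the literals that belong to $M'$. What remains is a certificate for $\Delta'$ and $M'$, with the old reasons and with $R_i$ as the falsified clause. For the next round, take a minimal certificate that is a subsequence of this one. Let $K'$ and $b'$ be its associated clause and index.

We must check that $b'\ge b$. Let $R'$ be the falsified clause of the new certificate. Since $M'$ satisfies $K$, we have $R'\in\Delta$. By property 2, $R'$ is not falsified by $M\cup\{\ell_0,\dots,\ell_{j-1}\}$. So $R'$ contains $\neg v$ for some $v\in M'\setminus M$. This literal remains in $K'$ and is not its asserting literal, so $v\in M'_{b'}$. By (1), $b'\ge b$. The next round can therefore start from the current trail.

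*Cost.* A round makes $q-j+1$ assignments on its conflict level and $q-j$ resolution steps. It shortens the certificate from $q+1$ literals to at most $j$. The first certificate has at most $n$ literals, so the numbers $q-j+1$ sum to at most $n$ over the phase. All other assignments stay on the trail until the final restart, so there are at most $n$ of them. ∎

## 4. The lower bound

Call a resolution refutation of $F$ *frugal* if every derived line that is absorbed by $F$ is used as a premise at most once.

Every CDCL refutation is frugal. The only derived lines it reuses are learned clauses. An asserting clause is unit under the trail preceding the last decision, and that trail is $F$-stable. This remains true with clause minimization and with deletion of learned clauses. REL refutations are also frugal, since their lemmas are 1-empowering with respect to supersets of $F$. We prove the lower bound for all frugal refutations.

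### 4.1 The formula

Fix $d$ and put $r=2d+4$. Let $k\ge2\cdot8^r$ be a power of two. Let $V=\mathbb F_2^{\log_2k}$, with inner product $\langle i,j\rangle\in\{0,1\}$. Let $m$ be a multiple of $r$ with $r\le m\le k^2$.

**Gadgets.** A gadget has a *wire* $w_{i,0},\dots,w_{i,k}$ for each $i\in V$, and a *triple* $p_{j,1},p_{j,2},p_{j,3}$ for each $j\in V$. Write $P_j=p_{j,1}\vee p_{j,2}\vee p_{j,3}$. The gadget axioms are

$$
\begin{aligned}
&\text{links:}&& w_{i,s-1}^{1-e}\vee w_{i,s}^{e}&&(i\in V,\ s\in[k],\ e\in\{0,1\}),\\
&\text{triggers:}&& p_{j,\alpha}\vee p_{j,\beta}\vee w_{i,0}^{\langle i,j\rangle}&&(i,j\in V,\ 1\le\alpha<\beta\le3),\\
&\text{tests:}&& P_j\vee\textstyle\bigvee_{i\in V}w_{i,k}^{1-\langle i,j\rangle}&&(j\in V).
\end{aligned}
$$

If two variables of triple $j$ are false, the Hadamard codeword of $j$ propagates along the wires, and the test makes the third variable true.

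For each *colour* $a\in\mathbb Z_r$ take two gadgets, called *twins*. All $2r$ gadgets have disjoint variables.

**The grid.** Add variables $x_{h,v}$ for $h\in[d]$ and $v\in[m-1]$. For each *cell* $t\in[m]^d$ put

$$X_t=\bigvee_{h=1}^d\bigl(\neg x_{h,t_h-1}\vee x_{h,t_h}\bigr),$$

omitting literals whose second index is $0$ or $m$. The colour of $t$ is $t_1+\dots+t_d\bmod r$.

Finally, add variables $y_{a,j}$ for $a\in\mathbb Z_r$ and $j\in V$, and the axioms

$$
\begin{aligned}
&\text{selectors:}&&\textstyle\bigvee_{j\in V}y_{a,j}&&(a\in\mathbb Z_r),\\
&\text{cell axioms:}&&X_t\vee\neg y_{a,j}\vee\neg p_{j,\alpha}\vee\neg p'_{j,\beta}&&(t\in[m]^d,\ j\in V,\ \alpha,\beta\in[3]).
\end{aligned}
$$

In a cell axiom, $a$ is the colour of $t$, and $p,p'$ belong to the two gadgets of colour $a$.

Call the resulting formula $F_{k,m}$. It has at most $12rk^2$ variables and $O(k^2+km^d)$ literal occurrences.

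**Lemma 5.** $F_{k,m}$ has a resolution refutation of length $O(k^2+km^d)$.

**Proof.** For every wire, derive both clauses $w_{i,0}^{1-e}\vee w_{i,k}^e$ from the links. Then derive each $P_j$ from its test in $2k$ steps, removing each wire literal with one of these clauses and one trigger. Over all gadgets this takes $O(k^2)$ steps.

Fix a cell $t$ of colour $a$ and an index $j$. For each $\alpha$, resolve $P'_j$ with three cell axioms to obtain $X_t\vee\neg y_{a,j}\vee\neg p_{j,\alpha}$. Resolve $P_j$ with these three clauses to obtain $X_t\vee\neg y_{a,j}$. After doing this for every $j$, resolve the selector with the results to obtain $X_t$. This takes $13k$ steps per cell.

The $m$ clauses $X_t$ that agree in the first $d-1$ coordinates resolve, in $m-1$ steps, to the corresponding clause in dimension $d-1$. Eliminating the coordinates one at a time gives $\bot$ in $m^d-1$ steps. ∎

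**Proposition 6.** Every frugal refutation of $F_{k,m}$ has length at least $\frac1{16}k^3\left(\frac m{2r}\right)^d$.

Fix a frugal refutation, delete the lines on which $\bot$ does not depend, and let $S$ be its length. We may assume $S\le k^3m^d\le k^{r-1}$.

We will define a random experiment in which each use of a link is "active" with probability $O(k^{-3})$. We then show that, with probability at least $1/2$, there are $\Omega(m^d)$ active uses.

### 4.2 Trivial clauses and anchors

Call a clause *trivial* if it contains one of the following clauses of some gadget:

* **(T1)** $w_{i,s}\vee\neg w_{i,s'}$ with $s\ne s'$;
* **(T2)** $p_{j,\alpha}\vee p_{j,\beta}\vee w_{i,s}^{\langle i,j\rangle}$ with $\alpha\ne\beta$;
* **(T3)** $P_j$.

Every gadget axiom is trivial.

**Lemma 7.** Every trivial clause is absorbed by the gadget axioms, and hence implied by them.

**Proof.** Consider an assignment that is stable for the gadget axioms. By the links, each wire is either entirely unassigned or constant. If two variables of triple $j$ are false, then every wire $i$ has value $\langle i,j\rangle$ and the third variable is true. If wire $i$ has value $1-\langle i,j\rangle$ and one variable of triple $j$ is false, then the triggers make the other two true.

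Hence every clause of type (T1), (T2) or (T3) has a true literal or two unassigned literals. The same holds for any clause containing it. ∎

By frugality, every trivial derived line is used exactly once.

A *use* is an inference together with a premise of it that is a link axiom. There are at most $2S$ uses. To define the *anchor* of a use, start at the conclusion of its inference. While the current line is trivial, move to the conclusion of the unique inference that uses it. The anchor is the first nontrivial line reached. It is a derived line, and it depends only on the refutation and the use.

### 4.3 The random restriction

Make the following choices independently and uniformly:

* an index $j_a\in V$ for each colour $a$;
* an index $i_g\in V$ for each gadget $g$;
* one marked variable in each triple of each gadget;
* a position $s^*\in[k]$.

Define a partial assignment $\rho$ as follows. Set $y_{a,j}=1$ if $j=j_a$, and $y_{a,j}=0$ otherwise. In a gadget $g$ of colour $a$:

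* set every variable of each wire $i\ne i_g$ to $\langle i,j_a\rangle$;
* in each triple $j\ne j_a$, set the marked variable to 0 and the other two to 1.

The $x$-variables remain unassigned. So do wire $i_g$ and triple $j_a$, which form the *core* of $g$. The only axioms of $g$ not satisfied by $\rho$ are the links of wire $i_g$, the three triggers for $(i_g,j_a)$, and the test for $j_a$.

A clause is *live* if $\rho$ does not satisfy it. It *touches* $g$ if it contains a variable of the core of $g$. Let $H_g(C)$ be the event that $C$ touches $g$ and $\rho$ satisfies no literal of $C$ on the variables of $g$. This event depends only on $j_a$, $i_g$ and the marks in $g$.

**Lemma 8.** $\Pr[H_g(C)]\le4/k$ for every clause $C$ and gadget $g$.

**Proof.** Suppose $C$ mentions $\mu$ wires of $g$. One of them is $i_g$ with probability $\mu/k$. Given such an $i_g$, the event requires the other $\mu-1$ wires to take prescribed values. These are linear equations on $j_a$ with distinct coefficient vectors. For $\mu\ge2$ their rank is at least $\log_2(\mu-1)$. So touching the core wire contributes at most

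$$\frac{\mu}{k\max(1,\mu-1)}\le\frac2k.$$

Suppose $C$ mentions $\nu$ triples of $g$. One of them is $j_a$ with probability $\nu/k$. Each of the others independently satisfies $C$ with probability at least $1/3$. So touching the core triple contributes at most $(\nu/k)(2/3)^{\nu-1}\le2/k$. ∎

Call the outcome *good* if no live derived line touches gadgets of all $r$ colours. The choices for different colours are independent, so

$$\Pr[\text{not good}]\le S\,(8/k)^r\le8^r/k\le\tfrac12.\tag{2}$$

Consider a use of a link between positions $s-1$ and $s$ on wire $i$ of gadget $g$. Call it *active* if $i=i_g$, $s=s^*$, and its anchor $D$ is live and touches the twin $g'$ of $g$. The event $H_{g'}(D)$ is independent of $(i_g,s^*)$. Hence, for each use,

$$\Pr[\text{the use is active}]\le4/k^3.\tag{3}$$

### 4.4 Every cell yields an active use

Fix any outcome of the random choices.

For a cell $t$, let $\tau_t$ set $x_{h,v}=1$ if $v<t_h$, and $x_{h,v}=0$ otherwise. It falsifies $X_t$ and satisfies $X_{t'}$ for every $t'\ne t$. Let $\mathrm{Box}(C)$ be the set of cells $t$ such that $\tau_t$ satisfies no literal of $C$. Each $x$-literal bounds one coordinate from one side, so $\mathrm{Box}(C)$ is a product of $d$ intervals.

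Call a line a *$t$-line* if it is live and nontrivial and its box contains $t$.

**Lemma 9.** Every $t$-line $C$ is falsified by a total assignment that extends $\rho\cup\tau_t$ and satisfies all gadget axioms.

**Proof.** We assign each core separately. Let it consist of wire $i$ and triple $j$, and put $e=\langle i,j\rangle$. Set $p_{j,\alpha}=0$ if this variable occurs positively in $C$, and $p_{j,\alpha}=1$ otherwise. Set the whole wire to $1-e$ if $C$ contains some literal $w_{i,s}^e$, and to $e$ otherwise.

Since $C$ contains no clause (T1), all its literals on the core are false. The links hold because the wire is constant. The test holds because $C$ does not contain (T3). If the wire has value $e$, the triggers hold. Otherwise, since $C$ contains no clause (T2), at most one variable of the triple is false, and again the triggers hold. ∎

**Lemma 10.** For every cell $t$ there is an active use whose anchor $D_t$ satisfies the following.

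(a) $D_t$ is a $t$-line.

(b) $D_t$ strictly precedes every $t$-line that touches neither gadget of the colour of $t$.

**Proof.** Let $a$ be the colour of $t$. Let $E$ be the first $t$-line that fails to touch at least one gadget of colour $a$. It exists because $\bot$ is such a line. Let $g$ be a gadget of colour $a$ that $E$ does not touch, and let $g'$ be its twin.

Let $\sigma$ be the assignment given by Lemma 9 for $E$. Put $e=\langle i_g,j_a\rangle$. Obtain $\sigma'$ from $\sigma$ by changing the core of $g$ as follows:

* set all three variables of the triple to 0;
* set the wire to $e$ at positions below $s^*$, and to $1-e$ at the remaining positions.

Since $E$ does not touch $g$, the assignment $\sigma'$ still falsifies $E$.

We claim that $\sigma'$ falsifies exactly one axiom, namely the link $w_{i_g,s^*-1}^{1-e}\vee w_{i_g,s^*}^{e}$ of $g$. The other links hold. The triggers and the test of the core hold because the wire starts with $e$ and ends with $1-e$. All remaining gadget axioms and the selectors hold as under $\sigma$. Cell axioms of other cells are satisfied by $\tau_t$. A cell axiom of $t$ is satisfied by $\neg y_{a,j}$ if $j\ne j_a$, and by the all-zero triple if $j=j_a$.

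Start at $E$ and repeatedly move to a premise falsified by $\sigma'$. This path ends at the falsified link. Every line on it is live and has $t$ in its box. Let $D_t$ be the last nontrivial line on the path. It is a $t$-line, and it is the anchor of the use with which the path ends.

To see that this use is active, it remains to show that $D_t$ touches $g'$.

If $D_t\ne E$, then $D_t$ precedes $E$. By the choice of $E$, it touches both $g$ and $g'$.

Suppose $D_t=E$. Then the next line on the path is a trivial premise of $E$, and $\sigma$ satisfies it by Lemma 7. Since $\sigma$ falsifies $E$, it falsifies the other premise $B$. Hence $B$ is live, has $t$ in its box, and is nontrivial by Lemma 7. So $B$ is a $t$-line preceding $E$, and it touches both $g$ and $g'$. Every literal of $B$ except the pivot occurs in $E$. As $E$ does not touch $g$, the pivot belongs to $g$. Therefore $E$ touches $g'$.

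For (b), a $t$-line that touches neither gadget comes no earlier than $E$, and hence no earlier than $D_t$. It differs from $D_t$ because $D_t$ touches $g'$. ∎

### 4.5 Counting

**Lemma 11.** In a good outcome there are at least $(m/2r)^d$ active uses.

**Proof.** Split $[m]$ into consecutive intervals of length $r$. Their products partition the grid into $(m/r)^d$ blocks. For each block $Q=Q_1\times\dots\times Q_d$, choose $t\in Q$ for which $D_t$ is earliest, and assign the line $D_t$ to $Q$.

Write $\mathrm{Box}(D_t)=I_1\times\dots\times I_d$. Each $I_h$ meets $Q_h$, because the box contains $t$. We claim that no $I_h$ contains $Q_h$.

Suppose one does. Varying coordinate $h$ of $t$ then gives cells of all $r$ colours in $Q\cap\mathrm{Box}(D_t)$. Since the outcome is good, there is a colour neither of whose gadgets is touched by $D_t$. Let $t'\in Q\cap\mathrm{Box}(D_t)$ have that colour. Then $D_t$ is a $t'$-line, and by Lemma 10(b), $D_{t'}$ strictly precedes it. This contradicts the choice of $t$.

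So each $Q_h$ contains an endpoint of $I_h$. A given line is therefore assigned to at most $2^d$ blocks. Thus at least $(m/2r)^d$ distinct lines are anchors of active uses, and distinct anchors come from distinct uses. ∎

**Proof of Proposition 6.** By (2), Lemma 11 and (3),

$$\frac12\Bigl(\frac m{2r}\Bigr)^d\le\mathbb E[\text{number of active uses}]\le2S\cdot\frac4{k^3}.$$

Rearranging gives the bound. ∎

**Proof of Theorem 3.** Let $k$ be the largest power of two with $12rk^2\le n$. Let $m$ be the least multiple of $r$ that is at least $(L/k)^{1/d}$. Then $k^2=\Theta(n)$ and $km^d=\Theta(L)$. For large $n$ we have $k\ge2\cdot8^r$ and $m\le n/k^{1/d}+r\le k^2$.

The formula $F_{k,m}$ has at most $n$ variables and $O(L)$ literal occurrences. By Lemma 5 it has a resolution refutation of length $O(L)$. By Proposition 6 every frugal refutation has length $\Omega(k^3m^d)=\Omega(nL)$. ∎

## 5. Merge resolution and open questions

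The concluding section of [V+] asks whether CDCL can simulate some form of merge resolution with less overhead than general resolution. For their system LRML, and hence for the larger systems RML, LRMA and RMA, the answer is no, up to constant factors.

A *merge* is a resolvent whose premises share a literal. An LRML refutation is a sequence of input derivations in which no pivot reappears within a derivation. Each derivation but the last ends in a merge, and only these final clauses may be reused.

Modify Lemma 5 by deriving each $P_j$ directly from its test, resolving back along each wire and then with a trigger. This is an input derivation of length $k(k+1)$ that ends in a merge. The other derivations in Lemma 5 already have the required form. So $F_{k,m}$ has an LRML refutation of length $O(k^3+km^d)$. For $L\ge n^{3/2}$ this is $O(L)$, whereas CDCL needs $\Omega(nL)$ steps.

We leave two questions open.

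1. What is the overhead of 1UIP under a prescribed propagation order? Theorems 2 and 3 place it between $\Omega(n)$ and $O(n^2)$.
2. Can the logarithmic gap in [V+] be closed for RMA itself?
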